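\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\def\Q{{\mathbb Q}}
\def\cX{{\mathcal X}} \def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}} \def\cV{{\mathcal V}}
\def\cO{{\mathcal O}}
\def\wt#1{\widetilde{#1}} \def\wl#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\ep{\varepsilon} \def\vp{\varphi}
\def\lra{\longrightarrow}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{SI}{The smoothing inequality}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Smoothing non-Gorenstein singularities]%
{A topological obstruction to smoothing
non-Gorenstein normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
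The classical topological obstructions to smoothing a normal
surface singularity require it to be Gorenstein. We give one
which applies to all normal surface singularities. It extends
Steenbrink's inequality, with Wahl's characteristic number as
correction term, and it is proved by lifting an arbitrary smoothing
to a partial resolution. We obtain explicit resolution graphs,
not numerically Gorenstein, for which no normal singularity is
smoothable. Some of them have a rational homology sphere as link.
\end{abstract}

\maketitle

\section*{Introduction}
A normal complex surface singularity $(X,0)$ is often known only
through its resolution graph. One would like to read off from the
graph whether $X$ can have a smoothing. If $X$ is Gorenstein there is a
good test. By the work of Laufer, Wahl and Steenbrink
\cite{Lau1,Wah1,Stee}, the negative index of the intersection form on
any Milnor fibre is
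\begin{equation}\label{gor}
\mu_-=10p_g+K^2+s-b_1\;.
\end{equation}
Here $p_g$ is the geometric genus, $K$ the canonical cycle of a
resolution, $s$ the number of exceptional curves and $b_1$ the first
Betti number of the link. So the right-hand side cannot be negative.
Finer conditions, again for Gorenstein singularities, are due to
Looijenga and Wahl \cite{LW}.

Without the Gorenstein hypothesis the test is false. There are results
for special classes, notably Pinkham's on cones over curves \cite{Pin}.
There are also general formulas for the Milnor number \cite{Wah3,PS},
but they contain a term which depends on the smoothing. Park and Shin
\cite{PS} describe the smoothing components by equations,
starting from the analytic structure. In dimension at least three
Popescu-Pampu found a purely topological obstruction to smoothability
\cite{PP1}. He pointed out in \cite[Sect.~3]{PP2} that in dimension
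two no such obstruction, valid for all normal singularities, is known.
We provide one.

Let $-P^2\geq0$ be Wahl's characteristic number \cite{Wah2}, and put
\[
Q=K^2-P^2+s-b_1\;.
\]
This number depends only on the graph. The main result
(Theorem \ref{main}) is the following.

\begin{SI}
The minimal good resolution of a smoothable normal surface singularity
$X$ contains disjoint connected unions of exceptional curves, which
contract to smoothable singularities $X_1,\dots,X_k$ with
\[
\sum_j p_g(X_j)=p_g(X)\qquad\text{and}\qquad
10p_g(X_j)+Q(X_j)\geq0\quad\text{for all $j$.}
\]
\end{SI}

In particular, $10p_g(X)+Q(X)\geq0$ if the cohomological cycle
of $X$ has full support. One cannot avoid passing to subgraphs,
and one cannot lower the coefficient of $-P^2$
(Example \ref{cones}). The geometric genus is bounded in terms of the
graph, so we get a topological condition. It is necessary for
smoothability; we do not claim that it is sufficient.
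Corollary \ref{nine} is an explicit form, which extends the bound
for cones and Wahl's bound for cusps to graphs of any shape.

As in the work of Koll\'ar and Shepherd-Barron on quotient singularities
\cite{KSB}, we use the canonical model of the total space
after semistable reduction. In general its exceptional set has
components of dimension one and of dimension two. The surfaces
contribute to Noether's formula with a favourable sign. The curves
do not, but those that matter can be extracted separately, by a small
modification which smooths a partial resolution of $X$. This step needs no
finite generation of the canonical algebra of the total space. That
property was conjectured for rational $X$ in \cite{Kol1}, and it
fails in general \cite{PS}. Contractions of smoothings of partial
resolutions were studied by Stevens \cite{Ste2}, who showed that
$h^1(\cO)$ measures the failure of normality of the special fibre.
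The same relation gives here the equality of the geometric genera.

Section 1 collects the invariants we need. In Section 2 we attach a
stable model to a smoothing and generalise \eqref{gor}. The small
modification is constructed in Section 3, and the inequality is proved in
Section 4. The last section contains applications.

\section{Invariants of singularities and smoothings}
\subsection{The resolution graph}
Let $\wt X\to X$ be a resolution whose reduced exceptional divisor
$E=E_1+\dots+E_s$ has only nodes. It is \textit{good} if moreover the
$E_i$ are smooth. We write $g_i$ for the geometric genus of $E_i$,
$t_i$ for the number of its branches through nodes of $E$, and
$d_i=-E_i^2$. Let $g=\sum g_i$ and let $c$ be the first Betti number of
the dual graph $\Gamma$. Then $b_1=b_1(E)=2g+c$.

We identify a $\Q$-divisor on $\wt X$ with the rational cycle supported
on $E$ which has the same intersection numbers with the $E_i$.
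It is \textit{nef} if these numbers are nonnegative. The adjunction
formula reads
\[
(K+E)\cdot E_i=2g_i-2+t_i\;.
\]
The \textit{Zariski decomposition} $K+E=P+N$ is the unique decomposition
with $P$ nef, $N\geq0$ and $P\cdot N=0$. Equivalently, $N$ is the
smallest effective rational cycle for which $K+E-N$ is nef.
Neither $P^2$ \cite{Wah2} nor $K^2+s$ depends on the resolution, so
$Q(X)$ is well defined. It vanishes for a smooth point.

On a good resolution we have $(K+E)\cdot E=2(g+c-1)$ and
$E^2=2(s+c-1)-\sum d_i$. Substituting in
$K^2=P^2+N^2-2(K+E)\cdot E+E^2$ gives
\begin{equation}\label{Qformula}
Q(X)=2+N^2-3c-\sum_i(d_i+6g_i-3)\;,\qquad N^2\leq0\;.
\end{equation}

\subsection{The geometric genus}\label{genus}
The geometric genus $p_g=h^1(\cO_{\wt X})$ is the maximum of
$h^1(\cO_Z)$ over the effective cycles $Z$. Among the cycles attaining
it there is a smallest one, the \textit{cohomological cycle}
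\cite[4.8]{Reid}. We call a curve $E_i$ \textit{essential} if it lies
in the support of this cycle. If $\wh X\to X$ is a normal partial
resolution, the Leray spectral sequence gives
\begin{equation}\label{leray}
p_g(X)=h^1(\cO_{\wh X})+\sum_{p\in\wh X}p_g(\wh X,p)\;.
\end{equation}
Suppose that $\wh X$ is obtained by contracting some of the $E_i$. Then the
last sum equals $h^1(\cO_Z)$ for a large cycle $Z$ supported on the
contracted curves. So it equals $p_g(X)$ precisely when all essential
curves are contracted.

Let $Z$ be an effective cycle on a good resolution, such that
$-Z-K-\Theta$ is nef for some rational cycle $\Theta$ with coefficients in
$[0,1)$. Then $H^1(\cO(-Z))=0$ by Kawamata--Viehweg vanishing, so
$p_g=h^1(\cO_Z)$. Such a $Z$ can be chosen from the graph. Filtering
$\cO_Z$ by line bundles on the $E_i$ therefore bounds $p_g$ in terms of
the graph.

\subsection{The Milnor fibre}
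A \textit{smoothing} of $X$ is a flat germ $f\colon(\cX,0)\to(T,0)$
over a disc, with special fibre $X$ and smooth general fibre. We
use small Stein representatives. As $X$ is normal, $\cX$ is a
Cohen--Macaulay isolated singularity. Let $F$ be the Milnor fibre,
$\mu=b_2(F)$, and let $(\mu_+,\mu_0,\mu_-)$ be the inertia indices of
its intersection form. One has $b_1(F)=0$ \cite{GS} and
$\mu_++\mu_0=2p_g$ \cite{Stee}, with no Gorenstein hypothesis.
Writing $e$ for the topological Euler characteristic, we get
\begin{equation}\label{milnor}
e(F)=1+2p_g+\mu_-\;.
\end{equation}

Every smoothing can be \textit{globalised} \cite[Appendix]{Loo}. This
means that it is the germ at a point of a flat projective morphism
$\wl\cX\to T$ to a smooth algebraic curve, which is smooth at all other
points of the special fibre. After shrinking $T$ the other fibres
are smooth.

\section{The stable model of a smoothing}
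For canonical and log canonical singularities we follow \cite{KM}.

\begin{definition}
A \textit{stable model} of a smoothing is a projective morphism
$\pi\colon\cY\to\cX$, which is an isomorphism over $\cX\setminus0$,
such that $\cY$ has canonical singularities, $K_\cY$ is $\pi$-ample,
and the pair $(\cY,Y)$ is log canonical. Here $Y$ is the special fibre of
$f\circ\pi$.
\end{definition}

\begin{lemma}\label{exists}
After a finite base change every smoothing has a stable model.
\end{lemma}

\begin{proof}
Globalise the smoothing. By semistable reduction \cite[7.17]{KM}
there is, after a base change, a projective resolution
$\cV\to\wl\cX$ whose special fibre $\cV_0$ is reduced with simple
normal crossings. Let $\wl\cY$ be the canonical model of $\cV$ over
$\wl\cX$. It exists by \cite[Theorem~1.2]{BCHM}, it has canonical
singularities and relatively ample canonical divisor, and it agrees
with $\wl\cX$ over the smooth locus of $\wl\cX$. Discrepancies do not
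decrease in passing from $\cV$ to $\wl\cY$, and both special fibres are
defined by the parameter of $T$. As $(\cV,\cV_0)$ is log canonical, so is
$\wl\cY$ together with its special fibre. Now restrict to $\cX$.
\end{proof}

Fix a stable model. Canonical singularities are Cohen--Macaulay, so $Y$
is Cohen--Macaulay. By adjunction $Y$ is semi-log canonical
\cite[4.9]{Kol2}. Thus it is reduced with normal crossings in codimension
one, and its normalisation forms a log canonical pair with the conductor,
which is a reduced divisor \cite[5.2]{Kol2}.

Let $S$ be the normalisation of the strict transform of $X$, and $D$
the conductor on $S$. Then $S\to X$ is a partial resolution and $D$
consists of exceptional curves. The pair $(S,D)$ is log canonical, and
$K_S+D$, being the pull-back of $K_\cY$, is ample over $X$.
We denote by $M$ its pull-back to a resolution of $S$, viewed as a
rational cycle.

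Near a point $y\in S\setminus D$ the map $S\to Y$ is an isomorphism, so
$\cY$ is a $\Q$-Gorenstein smoothing of $(S,y)$. By
\cite[Prop.~3.10]{KSB} we have:
\begin{equation}\label{classT}
\parbox{0.8\textwidth}{\itshape
a quotient singularity on $S\setminus D$ is cyclic or
a rational double point.}
\end{equation}

\begin{definition}
An exceptional curve of $S\to X$ is \textit{free} if it is not
contained in $D$. The number of free curves is denoted by $\rho$.
\end{definition}

The next formula is proved by the method of Laufer and Wahl
\cite{Lau1,Wah1}.

\begin{proposition}\label{noether}
Let $v=\sum K_\cY^2\cdot W$, where $W$ runs over the compact
components of $Y$. Then $v\geq0$ and
\[
\mu_-+v=10p_g+K^2-M^2+s-b_1\;.
\]
\end{proposition}

\begin{proof}
We have $v\geq 0$ because $K_\cY$ is ample on each $W$.
Globalise the smoothing and glue in $\cY$. Let $\wl X$ and $\wl X_t$ be
the special and a general fibre of $\wl\cX$, and let $\wl S$ be the
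resulting compactification of $S$. Choose a resolution $\wl V$ of
$\wl S$, such that the exceptional divisor $E$ of $\wl V\to\wl X$
has only nodes.

Intersection numbers are constant in a proper flat family, so
$K_{\wl X_t}^2=(K_{\wl S}+D)^2+v$. On $\wl V$ the divisor
$K_{\wl V}$ and the pull-back of $K_{\wl S}+D$ differ from the
numerical pull-back of $K_{\wl X}$ by the cycles $K$ and $M$
respectively. This gives the first of the equalities
\begin{align*}
K_{\wl X_t}^2-K_{\wl V}^2&=M^2-K^2+v\;,\\
e(\wl X_t)-e(\wl V)&=e(F)-e(E)=2p_g+\mu_--s+b_1\;,\\
\chi(\cO_{\wl X_t})-\chi(\cO_{\wl V})&=
\chi(\cO_{\wl X})-\chi(\cO_{\wl V})=p_g\;.
\end{align*}
The second uses \eqref{milnor}, and the third flatness.
Now apply Noether's formula $12\chi(\cO)=K^2+e$ to $\wl X_t$ and
to $\wl V$.
\end{proof}

If $X$ is Gorenstein, then $v=-M^2$ by \eqref{gor}. In general we
only use that $v\geq0$, and the problem is to bound $-M^2$.

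\section{Lifting a smoothing to a partial resolution}
Any set of free curves is the exceptional set of a small modification
of $\cX$. We construct it with the argument of Zariski and Fujita for
removing base points \cite{Fuj}. For the comparison of the special
fibre with its normalisation, compare \cite[Sect.~3]{Ste2}.

\begin{proposition}\label{small}
Let $\Phi$ be a set of free curves. Then $\pi$ factors as
\[
\cY\stackrel{\vp}{\lra}\cZ\lra\cX\;,
\]
where $\cZ$ is a smoothing of the normal partial resolution $\wh X$ of $X$
whose exceptional curves are those in $\Phi$. One has
$H^1(\cO_{\wh X})=0$, and therefore
\[
p_g(X)=\sum_{p\in\wh X}p_g(\wh X,p)\;.
\]
Over each point $p\in\wh X$ the map $\vp$ is a stable model of the
smoothing $(\cZ,p)$. Its free curves are the free curves of $\pi$ which
are mapped to $p$.
\end{proposition}

\begin{proof}
At a general point $y_C$ of a curve $C\in\Phi$ the fibre $Y$ is smooth.
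Hence $\cY$ is smooth there, and $\pi^{-1}(0)$ coincides with $C$ near
$y_C$. Take a smooth surface germ $H_C\subset\cY$ transverse to $C$ at
$y_C$. After shrinking $\cX$, the sum $H=\sum H_C$ is a closed Cartier
divisor on $\cY$, finite over $\cX$. We have exact sequences
\[
\pi_*\cO(mH)\to\pi_*\cO_H(mH)\to R^1\pi_*\cO((m-1)H)
\to R^1\pi_*\cO(mH)\to0\;.
\]
The sheaves $R^1\pi_*\cO(mH)$ are coherent and supported at $0$. Their
lengths do not increase with $m$, so they are eventually constant.
For large $m$ the first map is therefore surjective. Then $\cO(mH)$ is
generated over $\cX$ along $H$, and outside $H$ it is generated
by its tautological section.

Let $\vp\colon\cY\to\cZ$ be the Stein factorisation of the resulting
morphism over $\cX$. The space $\cZ$ is normal. The map $\vp$
contracts no curve of $\Phi$. It contracts each other
component of $\pi^{-1}(0)$ to a point, as such a component is disjoint
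from $H$. So $\vp$ is an isomorphism outside finitely many points of $\cZ$,
and the fibre of $\cZ\to\cX$ over $0$ has dimension at most one.

The complement of this fibre is $U=\cX\setminus0$. It has codimension
at least two in the normal space $\cZ$, so functions extend across it
and $H^1(\cZ,\cO)\to H^1(U,\cO)$ is injective.
As $\cX$ is Cohen--Macaulay of dimension three,
$H^1(U,\cO)=H^2_{\{0\}}(\cO_\cX)=0$. Thus $H^1(\cZ,\cO)=0$. Also
$H^2(\cZ,\cO)=0$, by the dimension of the fibres. For the special fibre
$Z$ of $\cZ\to T$ we conclude that $H^1(\cO_Z)=0$.

Being a Cartier divisor in a normal space, $Z$ has no embedded
components. It is smooth outside a finite set, so it is reduced. Its
normalisation is $\nu\colon\wh X\to Z$, and the sheaf
$\nu_*\cO_{\wh X}/\cO_Z$ has finite support. In the exact sequence
\[
H^0(\cO_Z)\lra H^0(\cO_{\wh X})\lra
H^0(\nu_*\cO_{\wh X}/\cO_Z)\lra H^1(\cO_Z)=0
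\]
the first map is surjective, because every function on $\wh X$ comes
from the normal space $X$. Hence $Z=\wh X$. The formula for $p_g$
follows from \eqref{leray}. The last assertions are immediate from the
definitions, as $K_\cY$ is also $\vp$-ample.
\end{proof}

\begin{corollary}\label{rho}
One has $\rho\leq\mu_-$.
\end{corollary}

\begin{proof}
Let $\Phi$ consist of all free curves, and let $C$ be the reduced
fibre of $\wh X\to X$ over $0$. The group $H^1(\cO_C)$ is a
quotient of $H^1(\cO_{\wh X})=0$. So $b_1(C)=0$ and $e(C)=1+\rho$.
The Milnor fibre $F$ is also the general fibre of $\cZ$. If $F_p$ denotes
the Milnor fibre of $(\cZ,p)$, then
\[
e(F)=e(C)+\sum_p\bigl(e(F_p)-1\bigr)\;.
\]
Apply \eqref{milnor} to $F$ and to the $F_p$. The geometric genera
cancel by the Proposition, and we are left with
$\mu_-=\rho+\sum_p\mu_-(F_p)$.
\end{proof}

\section{The inequality}
We shall extract the free curves which appear on the minimal good
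resolution. There may be others, and the graph does not restrict them to a
finite list. We show that each of them costs at most one in
Proposition \ref{noether}, which Corollary \ref{rho} makes up for.

We need two facts from the classification of log canonical surface
pairs with reduced boundary (\cite[4.7, 4.15]{KM},
\cite[Sect.~3.3]{Kol2}). On the minimal resolution of $S$, let $B$ be the
union of the strict transform of $D$ and the curves contracted in $S$.
\begin{enumerate}
\item[(i)] The curve $B$ has only nodes.
\item[(ii)] Consider a curve over $y\in S$ with positive log discrepancy,
of geometric genus $\gamma$ and with $u$ branches through nodes of $B$.
Then $2\gamma-2+u\leq0$, unless $y\notin D$ and $(S,y)$ is a
non-cyclic quotient singularity.
\end{enumerate}
Statement (i) persists under blowing up points, so it holds on every
resolution of $S$.

\begin{proposition}\label{volume}
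Suppose that $X$ is singular and that no free curve appears on its
minimal good resolution. Then $P^2-M^2\leq\rho$.
\end{proposition}

\begin{proof}
Let $X'$ be the minimal resolution among those whose exceptional
divisor $E'=\sum E_i$ has only nodes. It contains no smooth rational
$(-1)$-curve meeting the rest of $E'$ in at most two points.
It is dominated by the minimal good resolution, so no $E_i$ is free. Let
$\beta\colon V\to X'$ be a minimal composition of point blow-ups such
that $V$ dominates $S$. On $V$ write
\[
M=K_V+E_V-A\;.
\]
The coefficient $a(C)$ of a curve $C$ in $A$ is its log discrepancy with
respect to $(S,D)$. It is nonnegative; it is $0$ if $C$ lies in $D$
and $1$ if $C$ is free. We have $M\cdot C>0$ if $C$ appears on $S$, and
$M\cdot C=0$ otherwise. Thus
\begin{equation}\label{MA}
M\cdot A=\sum_{C\text{ free}}M\cdot C\;.
\end{equation}
If $\rho=0$, then $M+A$ is the Zariski decomposition of $K_V+E_V$, and
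$M^2=P^2$. So we assume that $\rho>0$.

Put $A'=\beta_*A=\sum a_iE_i$. The cycle $M'=\beta_*M=K'+E'-A'$ is nef.
As $M$ is nef, $M=\beta^*M'-R$ with $R\geq0$ exceptional for $\beta$.
Furthermore $K_V+E_V=\beta^*(K'+E')+J$ with $J\geq0$, and the
coefficients of $J$ over a smooth point of $E'$ are at least $1$.
We obtain
\begin{equation}\label{AJR}
A=J+\beta^*A'+R\;.
\end{equation}

\smallskip
\textit{The centres of $\beta$.}
Call $q\in X'$ a \textit{centre} if $\beta$ is not an isomorphism over
$q$. Let $G_q$ be the total transform on $V$ of the exceptional curve of
the blow-up of $q$. It contains each curve over $q$ with multiplicity
at least one. By the minimality of $V$ some curve $C$ over $q$ appears on
$S$, so $r_q:=M\cdot G_q>0$. The cycle $M$ is at most the pull-back of its
direct image on the blow-up of $q$, which gives $R\geq r_qG_q$.

Now compare the coefficients of $C$ in \eqref{AJR}. We get $a(C)>0$, so
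$C$ is free and $a(C)=1$. The coefficient of $C$ in $J$ is then less than
$1$, so $q$ is a node of $E'$. If its branches lie on $E_i$ and
$E_j$ (possibly $i=j$), then
\begin{equation}\label{rq}
0<r_q\leq1-a_i-a_j\;.
\end{equation}
In particular the number $n$ of centres is at most $\rho$.

Every free curve lies over a centre, so $M\cdot A\leq\sum r_q$ by
\eqref{MA}. The cycle $L=\beta^*(K'+E')$ satisfies
$L-M=\beta^*A'+R\leq A$ and $L\cdot R=0$. Therefore
\[
L^2-M^2=L\cdot(L-M)+M\cdot(L-M)\leq(K'+E')\cdot A'+\sum_q r_q\;.
\]
Let $u_i\leq t_i$ be the number of branches of $E_i$ through those nodes
of $E'$ which are not centres. With \eqref{rq} and $L^2=P^2+N^2$ we find
\begin{equation}\label{half}
P^2+N^2-M^2\leq n+\sum_i a_i(2g_i-2+u_i)\;.
\end{equation}

\smallskip
\textit{The surface $V$ is the minimal resolution of $S$.}
Let $B$ be the union of the exceptional curves on $V$ which are not free.
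Suppose that $G\subset V$ is a smooth rational $(-1)$-curve contracted in
$S$. By (i), applied after blowing down $G$, it meets the rest of $B$ in at
most two points. By the minimality of $V$ it is not contracted by
$\beta$. Its image in $X'$ has negative self-intersection, so this image
contains no centre and is again a smooth rational $(-1)$-curve. All
exceptional curves meeting $G$ then come from $X'$, and so belong to $B$.
This contradicts the minimality of $X'$.

\smallskip
\textit{If $a_i>0$, then $2g_i-2+u_i\leq0$.}
Such a curve $E_i$ is neither free nor in $D$, so it is contracted to a
point $y\in S$. The nodes of $E'$ which are not centres are nodes of
$B$. The claim therefore follows from (ii), unless $y\notin D$ is a
non-cyclic quotient singularity. In that case $y$ is a rational double
point by \eqref{classT}, and all curves over $y$ have log discrepancy
$1$. By \eqref{rq}, those among them which come from $X'$ contain no
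centre. Any exceptional curve meeting one of them thus comes from $X'$
too. It is not free, and not in $D$ as $y\notin D$, so it also lies over
$y$. As $E_V$ is connected, all of $E_V$ lies over $y$. This contradicts
$\rho>0$.

\smallskip
To conclude, write $N=\sum n_iE_i$ on $X'$. As $K'+E'-A'$ is nef, we have
$0\leq n_i\leq a_i$. For every $i$ it follows that
\[
a_i(2g_i-2+u_i)\leq n_i(2g_i-2+u_i)\leq n_i(2g_i-2+t_i)\;,
\]
all terms being zero if $a_i=0$. The sum of the right-hand sides is
$(K'+E')\cdot N=N^2$. So \eqref{half} gives $P^2-M^2\leq n\leq\rho$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a normal surface singularity with a smoothing. After a
finite base change the smoothing lifts to a smoothing of a partial
resolution $\wh X$ with the following properties. It is obtained from
the minimal good resolution by contracting disjoint connected curves,
with graphs $\Gamma_1,\dots,\Gamma_k$ $(k\geq0)$, to singularities
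$X_1,\dots,X_k$. These satisfy $\sum p_g(X_j)=p_g(X)$ and
\[
10p_g(X_j)+Q(X_j)\geq0\;.
\]
In particular, the $\Gamma_j$ together contain all essential curves, and
\begin{equation}\label{comb}
\sum_{i\in\Gamma_j}(d_i+6g_i-3)+3c(\Gamma_j)\leq10p_g(X_j)+2\;.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{exists} we may assume that there is a stable model. Apply
Proposition \ref{small} to the set $\Phi$ of free curves which appear on
the minimal good resolution. Then $\wh X$ arises from this resolution by
contracting the connected components of the union of the other curves,
and $\sum p_g(X_j)=p_g(X)$.

If $X_j$ is smooth, then $p_g(X_j)=Q(X_j)=0$. Otherwise consider the
smoothing of $X_j$ given by $\cZ$, with its stable model $\vp$. The free
curves of $\vp$ do not appear in $\Gamma_j$, and so they do not appear on
the minimal good resolution of $X_j$. Applying Propositions \ref{noether}
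and \ref{volume} and Corollary \ref{rho} to this smoothing, we obtain
\[
10p_g(X_j)+Q(X_j)=\mu_-+v-(P^2-M^2)\geq\mu_-+v-\rho\geq0\;.
\]
The last statements follow from Section \ref{genus} and
\eqref{Qformula}.
\end{proof}

\section{Nonsmoothable graphs}
In this section all graphs are those of minimal good resolutions.

\begin{corollary}\label{full}
Let $X$ be a smoothable normal surface singularity.
\begin{enumerate}
\item If all exceptional curves are essential, then
$10p_g(X)+Q(X)\geq0$.
\item If $d_i\geq3$ for all rational exceptional curves, then
\[
\sum_{E_i\text{ essential}}(d_i+6g_i-3)\leq12p_g(X)\;.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $\wh X=X$. In the second case all numbers
$d_i+6g_i-3$ are nonnegative. Add the inequalities \eqref{comb} for those
$j$ with $p_g(X_j)>0$. There are at most $p_g(X)$ such $j$, and their
graphs contain all essential curves.
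\end{proof}

Hence for given $p_g$ only finitely many graphs occur for smoothable
singularities on which all curves are essential and all rational curves
have $d_i\geq4$. Indeed, every term of the sum in \eqref{comb} is
then positive.

\begin{example}\label{cones}
Let $X$ be the cone over a curve of genus $g\geq1$, for a line bundle
of degree $d>2g-2$. Then $p_g=g$, $N=0$ and $-P^2=(2g-2)^2/d$, so
\[
10p_g+Q=4g+5-d\;.
\]
For $g=1$ this gives the sharp bound $d\leq9$, and for $g\geq2$ it gives
Pinkham's bound $d\leq4g+4$ up to one \cite{Pin}. There are smoothable
cones of degree $4g+4$ over hyperelliptic curves of every genus
\cite{Ste1}. For them
\[
10p_g+K^2-\lambda P^2+s-b_1=1-(1-\lambda)\frac{(g-1)^2}{g+1}\;,
\]
which is negative if $\lambda<1$ and $g$ is large. So the coefficient of
$-P^2$ in the Theorem is optimal.

The cone over the rational normal curve of degree $d\geq5$ is
smoothable, while $10p_g+Q=1-(d-2)^2/d<0$. This shows that subgraphs are
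needed; here $k=0$.
\end{example}

The next criterion involves nothing but the graph.

\begin{corollary}\label{nine}
Put $\ep_i=d_i-4g_i-\frac72t_i+4$, and suppose that $\ep_i\geq0$ for all
vertices of $\Gamma$. Let $\Gamma_0\subset\Gamma$ be a connected
subgraph, each vertex of which has positive genus or lies on a cycle
of $\Gamma$. If
\[
\sum_{i\in\Gamma_0}\ep_i>9\;,
\]
then no normal surface singularity with graph $\Gamma$ is smoothable.
\end{corollary}

\begin{proof}
First note that $d_i\geq2g_i+2t_i-1$. This follows from $\ep_i\geq0$ if
$4g_i+3t_i\geq6$, and from $d_i\geq1$ in the remaining cases. In
particular $d_i\geq t_i$. For $m\geq1$ the degree of $\omega_E(mE)$ on
$E_i$ is therefore $2g_i-2+t_i-m(d_i-t_i)<0$. By duality
$H^1(\cO_E(-mE))=0$, and so $p_g=h^1(\cO_E)=g+c$. The same holds for
each connected union of exceptional curves.

Suppose that $X$ is smoothable. The equality $\sum p_g(X_j)=p_g(X)$ now
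says that the $\Gamma_j$ contain all vertices of positive genus and all
cycles. So $\Gamma_0$ lies in one $\Gamma_j$. For this graph
\eqref{comb} becomes
\[
\sum_{i\in\Gamma_j}(d_i-4g_i-3)\leq7c(\Gamma_j)+2\;.
\]
As $c(\Gamma_j)\leq1+\sum_{i\in\Gamma_j}(\frac12t_i-1)$, we get
$\sum_{i\in\Gamma_j}\ep_i\leq9$, a contradiction.
\end{proof}

For a cusp with all $d_i\geq3$ this is Wahl's condition
$\sum(d_i-3)\leq9$ \cite{Wah1}. In general it shows that a normal
singularity is not smoothable if its link has $b_1>0$ and
$d_i\geq4g_i+\frac72t_i+6$ for all $i$.

The Theorem also obstructs links with $b_1=0$.

\begin{example}\label{tree}
Consider the following graph, in which all curves are rational and
$r\geq7$.
\[
\unitlength=34pt
\def\ci{\circle*{0.22}}
\begin{picture}(3.6,2.6)(-1.3,-1.3)
\put(-1,0){\line(1,0){3}}
\put(0,-1){\line(0,1){2}}
\put(0,0){\ci}\put(1,0){\ci}\put(2,0){\ci}\put(-1,0){\ci}
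\put(0,1){\ci}\put(0,-1){\ci}
\put(0.12,0.2){\makebox(0,0)[bl]{$\scriptstyle -2$}}
\put(1,0.2){\makebox(0,0)[b]{$\scriptstyle -r$}}
\put(2,0.2){\makebox(0,0)[b]{$\scriptstyle -3$}}
\put(-1,0.2){\makebox(0,0)[b]{$\scriptstyle -r$}}
\put(0.2,1){\makebox(0,0)[l]{$\scriptstyle -r$}}
\put(0.2,-1){\makebox(0,0)[l]{$\scriptstyle -r$}}
\end{picture}
\]
The link is a rational homology sphere. Let $E_0$ be the $(-2)$-curve,
$E_1,\dots,E_4$ the $(-r)$-curves and $E_5$ the $(-3)$-curve, which
meets $E_1$. With $C=2E_0+E_1+\dots+E_4$ one finds $-K=C+\Theta$, where
\[
\Theta=\frac{2\bigl(rE_0+(2r-3)E_1+E_2+E_3+E_4+r(2r-4)E_5\bigr)}
{6r^2-14r+3}\;.
\]
The coefficients of $\Theta$ lie strictly between $0$ and $1$. So $K$ is
not integral, and no singularity with this graph is Gorenstein.
By Section \ref{genus} we have $p_g=h^1(\cO_C)$.

On $E_0\cup\dots\cup E_4$ the cycle $C$ is both the fundamental and the
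anticanonical cycle, so it is minimally elliptic \cite{Lau2}. Thus
$h^1(\cO_C)=1$, while $h^1$ vanishes for all smaller cycles. For every
analytic structure we therefore have $p_g=1$, and $E_0,\dots,E_4$ are
essential. Whether or not the subgraph in the Theorem contains $E_5$, the
inequality \eqref{comb} reads $4r-13\leq12$, which is false. So no normal
singularity with this graph is smoothable.
\end{example}

\begin{remark}
Normality cannot be dropped. Every normal surface singularity is the
normalisation of a smoothable isolated singularity \cite{PP2}.
Suppose that a hyperplane section of a normal isolated threefold
singularity has an isolated singularity, and that its normalisation has
a graph excluded by Corollary \ref{nine} or Example \ref{tree}. Then this
section is not normal, so the threefold is not Cohen--Macaulay.
\end{remark}

\end{document}
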